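\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Pe}{P_{\mathrm e}}

\begin{document}

\title{On the Hardness of Constructing Polar Codes Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polar codes are designed from approximations of the polarized channels, because exact evaluation is believed to be intractable. We confirm this belief for the error probability criterion. Computing the error probability of a polarized channel, or listing the channels whose error probability is below a given threshold, is NP-hard already for the binary symmetric channel. Finding the $K$ most reliable channels is NP-hard for symmetric channels with three outputs. For general binary memoryless symmetric (BMS) channels, evaluation is \#P-hard and, under the exponential time hypothesis, takes time exponential in the block length. These lower bounds apply to all algorithms, whether or not they are based on quantization.
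\end{abstract}

\section{Introduction}
\subsection{Polar Codes}
Let $W:\{0,1\}\to\mathcal Y$ be a BMS channel. Ar{\i}kan's transform \cite{ari09} turns two copies of $W$ into the channels
\begin{align}
W^-(y_1,y_2|u_1)&=\tfrac12\sum_{u_2}W(y_1|u_1\oplus u_2)W(y_2|u_2),\\
W^+(y_1,y_2,u_1|u_2)&=\tfrac12W(y_1|u_1\oplus u_2)W(y_2|u_2).
\end{align}
After $n$ rounds there are $N=2^n$ polarized channels $W^\omega$. The index $\omega\in\{+,-\}^n$ lists the operations, applied from left to right. A polar code carries information on a subset of the indices. Put
\begin{equation}
\Pe(W)=\tfrac12\sum_{y}\min\{W(y|0),W(y|1)\}.
\end{equation}
The sum of $\Pe(W^\omega)$ over the chosen indices bounds the block error probability of successive cancellation decoding. The bound is smallest when we choose the indices with the least $\Pe(W^\omega)$. As in \cite{MT09,TV13,HAU14}, these are the \emph{good indices}.

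\subsection{Problem Formulation}
The output alphabet of $W^\omega$ grows exponentially with $N$. For this reason Tal and Vardy \cite{TV13} replace each channel by one with few outputs. Pedarsani, Hassani, Tal and Telatar \cite{PHTT} show that such quantization finds all but a vanishing fraction of the good indices in almost linear time. Both papers start from the premise that the exact problem is out of reach. To our knowledge this premise has not been proved. The lower bounds of \cite{Tal17,KT19} concern degrading and upgrading, and that of \cite{MHU19} concerns methods based on a partial order. None of them excludes an exact polynomial-time algorithm of another kind.

We consider three problems, of which the last two are the forms of the construction problem distinguished in \cite{MHU19}. The transition probabilities of $W$ are rational and written in binary. The block length $N$ is written in unary, so a running time polynomial in $N$ counts as efficient.
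\begin{itemize}
\item \emph{Evaluation:} given $\omega$, compute $\Pe(W^\omega)$.
\item \emph{Fixed performance:} given a rational $\gamma$, list all $\omega$ with $\Pe(W^\omega)\le\gamma$.
\item \emph{Fixed rate:} given $K$, list $K$ indices with the least $\Pe(W^\omega)$, breaking ties arbitrarily.
\end{itemize}
For erasure channels all three are easy \cite{ari09}. We show that the first two are NP-hard for the binary symmetric channel (BSC) (Theorem~\ref{thm:bsc}), and that the third is NP-hard once the BSC may also erase (Theorem~\ref{thm:rate}). For general BMS channels, the first two need exponential time under the exponential time hypothesis (ETH) \cite{IPZ} (Theorem~\ref{thm:exp}). Hardness always refers to polynomial-time Turing reductions. Some comments on these results are in order.
\begin{itemize}
\item In the classical hardness results of coding theory \cite{BMT}, the instance is encoded in a matrix that is part of the input. Here the matrix is fixed by $N$, and on the BSC the instance has to fit into the digits of one crossover probability. In this respect our setting resembles decoding with preprocessing \cite{BN}.
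\item Quantization reaches additive error $\epsilon$ in time polynomial in $N$ and $1/\epsilon$. Theorem~\ref{thm:bsc} shows that $1/\epsilon$ cannot be replaced by $\log(1/\epsilon)$ unless $\mathrm P=\mathrm{NP}$. Our hard channels need polynomially many digits, so there is no conflict with the practical success of quantization.
\item The results are about $\Pe$. We prove nothing about ranking by mutual information or by the Bhattacharyya parameter, which are the criteria used in \cite{PHTT}. The fixed rate problem on the BSC itself also remains open.
\end{itemize}

The main idea is the following. As a function of the crossover probability, $\Pe(W^\omega)$ is piecewise polynomial, with a break wherever the likelihood ratio of some output crosses $1$. For a suitable index, the breaks at very low noise are located by products of bounded integers. Deciding whether a given integer is such a product is a bin packing problem.

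The closest earlier result we know is that the total variation distance between two product distributions is \#P-hard to compute \cite{BGM}. There every coordinate has its own parameters, whereas here all $N$ channel uses are identical. The idea of reading combinatorial information off a piecewise polynomial by interpolation comes from work on polytope volumes \cite{DF}.

\section{A Hard Index}\label{sec:hard}
\subsection{Preliminaries}
For $0<x<1$ and $w\ge0$, put $\sigma=1+x+w$. Let $V=V(x,w)$ be the channel that delivers its input with probability $1/\sigma$, flips it with probability $x/\sigma$, and erases it with probability $w/\sigma$. We treat two settings together:
\begin{itemize}
\item[(A)] $w=0$, $r=3$ and $z=x^2$ (the BSC);
\item[(B)] $w>0$, $r=2$ and $z=x$.
\end{itemize}
In both, $2^r$ uses of $V$ on the same bit give a likelihood ratio $z^{\pm a}$ with $a\in\{0,1,2,3,4\}$, and all these values occur.

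Let $S=2^s$ be larger than a sufficiently large absolute constant, and put $k=S^4$ and $M=4k$. Our index and block length are
\begin{equation}\label{eq:index}
\omega=+^{r}\,-^{s}\,+^{4s+2},\qquad N=2^rSM,
\end{equation}
where exponents denote repeated letters.

For a symmetric channel, the $+$ operation is equivalent to sending the same bit twice. The $-$ operation sends two uniform bits whose sum is the input. Equivalence is preserved by both operations and does not change $\Pe$ \cite{ari09,RU}. Hence $V^\omega$ may be described as follows. The input $u$ is copied $M$ times. Each copy is written as a sum of $S$ otherwise uniform bits, and each of these bits is sent $2^r$ times through $V$. We call the $2^r$ outputs belonging to one bit a \emph{block}, and the $S$ blocks belonging to one copy a \emph{group}.

For an output word $y$, let $A^u_y(x,w)=\sigma^N\Pr(y|u)$. This is a polynomial of degree at most $N$ whose coefficients are nonnegative multiples of $2^{-N}$. For each $u$, the coefficients of all the $A_y^u$ add up to at most $3^N$. The likelihood ratio $\Lambda_y=A_y^1/A_y^0$ depends only on $z$, and
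\begin{equation}\label{eq:F}
F(x,w):=\sigma^N\Pe(V^\omega)=\tfrac12\sum_y\min\{A_y^0,A_y^1\}.
\end{equation}

\subsection{Products of Bounded Integers}
An instance of \textsc{3-Partition} consists of integers $B$ and $b_1,\dots,b_{3m}$ with $B/4<b_i<B/2$ and $\sum_ib_i=mB$. It is \emph{solvable} if the $b_i$ can be split into $m$ triples of sum $B$. Deciding this is NP-complete even when the numbers are written in unary \cite{GJ}. We also use a consequence of Ingham's theorem \cite{Ing}: for all large $X$, the interval $[X-X^{3/4},X]$ contains a prime.

\begin{lem}\label{lem:prod}
From an instance of \textsc{3-Partition} one can compute in polynomial time a polynomially bounded $S=2^{3c+1}$, above any prescribed constant, and an integer $T$ with
\begin{equation}\label{eq:T}
\tfrac34S^{3k}\le T\le S^{3k},\qquad S^{3k-S}\mid T,
\end{equation}
where $k=S^4$. The instance is solvable if and only if $T$ is a product of $3k$ integers from $\{1,\dots,S\}$.
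\end{lem}

\begin{proof}
Let $\theta=1/(24mB)$. Let $c$ be the least integer above a large constant with $2^c\ge\theta^{-4}$, and let $s=3c+1$. Let $p_i$ be the largest prime not exceeding $2^{c+b_i/B}$; it can be found by exhaustive search. By Ingham's theorem,
\[
\log_2p_i=c+b_i/B-\epsilon_i,\qquad 0\le\epsilon_i\le2\theta .
\]
In particular $p_i>2^c$ and $\sum_i\epsilon_i\le1/(4B)$. Put
\[
T=S^{3k-m}\prod_ip_i .
\]
Then $\log_2T=3ks-\sum_i\epsilon_i$ and $m\le S$, which gives \eqref{eq:T}.

If the instance is solvable, the primes of each triple have product at most $S$. These $m$ products, together with $3k-m$ factors $S$, give the required factorization.

Conversely, suppose that $T$ is a product of $3k$ integers not exceeding $S$. Each factor $j$ then satisfies
\[
s-1/(4B)\le\log_2j\le s .
\]
By unique factorization, $j$ is a power of two times $\prod_{i\in I}p_i$, where the sets $I$ of the different factors partition $\{1,\dots,3m\}$. It follows that $\sum_{i\in I}b_i/B$ is within $1/(4B)$ of an integer, so it is an integer. Also $|I|\le3$, because $2^{4c}>S$. Since $1/4<b_i/B<1/2$, every nonempty $I$ is a triple of sum $B$.
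\end{proof}

\subsection{Crossings of the Likelihood Ratio}
Fix $S$ and $T$ as in Lemma~\ref{lem:prod}, and put
\[
\eta=\tfrac18S^{-S},\qquad\delta=\tfrac12S^{-2k}.
\]
The \emph{window} is the set of $z$ with $|zT-1|\le\eta$. In the window,
\begin{equation}\label{eq:z}
\tfrac12S^{-3k}\le z\le2S^{-3k}.
\end{equation}

Consider a group whose blocks have likelihood ratios $z^{\pm a_1},\dots,z^{\pm a_S}$. If some $a_i$ is $0$, the group has likelihood ratio $1$, and we ignore it. Otherwise its likelihood ratio is $(O/E)^{\pm1}$, where the polynomials $E$ and $O$ are defined by
\[
E(z)\pm O(z)=\prod_{i=1}^S(1\pm z^{a_i}).
\]
We call the group \emph{positive} or \emph{negative} according to the sign of this exponent. Its \emph{level} is $a=\min_ia_i$, and its \emph{multiplicity} $j$ is the number of $i$ with $a_i=a$. At levels $1,2,3$, every $j\in\{1,\dots,S\}$ occurs with either sign. At level $4$ we necessarily have $j=S$.

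With $t=\sum_iz^{a_i}\le\min\{Sz,\,jz^a(1+Sz)\}$, we have
\[
jz^a\le O\le\sinh t\le t\cosh t,\qquad 1\le E\le\cosh t .
\]
Hence $|\ln(O/(jz^aE))|\le2Sz$. Multiplying over the groups of $y$ gives
\begin{equation}\label{eq:LR}
\Lambda_y(z)=z^{D}\,\frac{J_+}{J_-}\,e^{f(z)},\qquad|f(z)|\le2MSz\le\delta,
\end{equation}
for $0<z\le2S^{-3k}$. Here $J_+$ and $J_-$ are the products of the multiplicities of the positive and of the negative groups. The integer $D$ is the sum of the positive levels minus the sum of the negative levels. We call $y$ \emph{critical} if $D=\pm1$ and $J_+/J_-=T^{D}$.

\begin{lem}\label{lem:cross}
A critical output exists if and only if the instance is solvable. For every other output, $\ln\Lambda_y$ is positive throughout the window, negative throughout it, or identically zero.
\end{lem}

\begin{proof}
Suppose that $T=j_1\cdots j_{3k}$ with all $j_i\le S$. Take $3k$ positive groups of level $1$ with these multiplicities. Add $k-1$ negative groups of level $3$ and one of level $2$, all of multiplicity $1$. This uses $M$ groups and gives $D=1$, $J_+=T$ and $J_-=1$.

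Now let $y$ be arbitrary. Reversing the signs of all groups inverts $\Lambda_y$, so we may assume $D\ge0$. Note that $J_+J_-\le S^{4k}$.

\emph{Case $D\ge2$.} By \eqref{eq:z} and \eqref{eq:LR}, $\Lambda_y\le4S^{-2k}e^\delta<1$.

\emph{Case $D=1$.} If $J_+/J_-\le S^{3k}/2$, then \eqref{eq:T} gives $\Lambda_y\le\frac23(1+\eta)e^\delta<1$. So assume $J_+/J_->S^{3k}/2$, which holds in particular if $y$ is critical.

Let there be $n_+$ positive and $n_-$ negative groups, with $n_4$ of the negative ones at level $4$. Then $J_+/J_-\le S^{n_+-n_4}$, and $D=1$ implies $n_+\le1+3n_-+n_4$. If $n_-\le k-1$, we get $J_+/J_-\le S^{3k-2}$, contrary to our assumption. Thus $n_-\ge k$ and $n_+\le3k$. The assumption now forces $n_+=3k$ and $J_-=1$.

So $J_+$ is a product of $3k$ integers from $\{1,\dots,S\}$. If $y$ is critical, the instance is therefore solvable.

If $y$ is not critical, then $J_+\ne T$. Fewer than $S$ of the factors of $J_+$ differ from $S$, because $(1-1/S)^S<1/2$. Hence $S^{3k-S}$ divides both $J_+$ and $T$, which gives $|\ln(J_+/T)|\ge S^{-S}/2=4\eta$. Since $|\ln(zT)|\le2\eta$ and $\delta<\eta$, the sign of $\ln\Lambda_y$ is that of $\ln(J_+/T)$.

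\emph{Case $D=0$ and $J_+\ne J_-$.} The smaller of the integers $J_\pm$ is at most $S^{2k}$. Hence $|\ln(J_+/J_-)|\ge\ln(1+S^{-2k})>\delta$, and again the sign is constant.

\emph{Case $D=0$ and $J_+=J_-$.} Now $\ln\Lambda_y=f$ and $f(0)=0$. The polynomials $E$ and $O/z^a$ of a group depend only on how many of its $a_i$ equal $1$, $2$, $3$ and $4$. So at most $2S^3$ different polynomials occur, however large $M$ is. Each has nonnegative integer coefficients of sum at most $2^S$, a positive constant term, and degree at most $4S$.

Up to a constant, $f$ is an integer combination of the logarithms of these polynomials, with coefficients of total absolute value at most $2M$. Thus $f'=H/\Pi$, where $\Pi$ is the product of the different polynomials and $H$ has integer coefficients. The sum $\|H\|$ of their absolute values satisfies
\[
\|H\|\le2M\cdot4S\cdot(2^S)^{2S^3}=32S^54^k<\tfrac12S^{3k}.
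\]
If $H=0$, then $f=0$. Otherwise the lowest nonzero term of $H$ outweighs all the others for $0<z<1/\|H\|$. Then $f$ is strictly monotone on $[0,2S^{-3k}]$, and it has no zero in the window.
\end{proof}

Call $x$ a \emph{left point} if $-\eta\le zT-1\le-4\delta$, and a \emph{right point} if $4\delta\le zT-1\le\eta$.

\begin{lem}\label{lem:break}
There is a polynomial $F_0(x,w)$ of degree at most $N$, with nonnegative coefficients of sum at most $3^N$, such that $F=F_0$ at all left points. If the instance is not solvable, then $F=F_0$ at all right points too. If it is solvable, then
\[
F\le F_0-2^{-N^2}
\]
at all right points, provided that $w\ge1/S$ in setting (B).
\end{lem}

\begin{proof}
For a critical output, $|\ln\Lambda_y-D\ln(zT)|\le\delta$ by \eqref{eq:LR}. So $\ln\Lambda_y$ has one sign at all left points and the opposite sign at all right points. At both kinds of points, $|\ln\Lambda_y|\ge\delta$.

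Define $F_0$ by replacing each minimum in \eqref{eq:F} with the polynomial that attains it at the left points. By Lemma~\ref{lem:cross}, at a right point
\[
F_0-F=\tfrac12\sum_{y\text{ critical}}|A_y^0-A_y^1| .
\]
Each $A_y^u$ is at least $(x/2)^N$. This is at least $2^{-N^2/4}$, by \eqref{eq:z} and $N\ge16Sk$. A single critical output therefore contributes at least $(\delta/2)2^{-N^2/4}\ge2^{-N^2}$.
\end{proof}

\section{The Binary Symmetric Channel}
\begin{thm}\label{thm:bsc}
Evaluation and the fixed performance problem are NP-hard for the BSC. Unless $\mathrm P=\mathrm{NP}$, no algorithm computes $\Pe(\mathrm{BSC}(p)^\omega)$ to within $\epsilon$ in time polynomial in $N$, the length of $p$, and $\log(1/\epsilon)$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:prod} to an instance of \textsc{3-Partition}, and use setting (A). The block length $N=32S^5$ is polynomial in the size of the instance. The left points and the right points each form an interval of length $2^{-O(N)}$. So we can find by bisection $N+1$ rational left points and one rational right point, each with $O(N)$ digits.

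Evaluate $\Pe(V^\omega)$ at these points. The values at the left points determine $F_0(x,0)$ by interpolation. By Lemma~\ref{lem:break}, the instance is solvable if and only if $F_0$ differs from $F$ at the right point. Hence evaluation is NP-hard.

If $x=a/b$, then $\Pe(V^\omega)$ is an integer multiple of $2^{-N-1}(a+b)^{-N}$. It can therefore be recovered exactly from an approximation with polynomially many correct digits. This proves the last claim. Such an approximation is also obtained from polynomially many instances of the fixed performance problem, by bisection on $\gamma$.
\end{proof}

If $\omega$ is the only information index, the block error probability of successive cancellation equals $\Pe(W^\omega)$. So computing this block error probability for a given information set on the BSC is NP-hard as well.

\section{Finding the Good Indices}
The fixed rate problem has no threshold that could be adjusted. An algorithm for it only lets us compare indices with each other. We use the erasure probability to balance $\omega$ against a second index, and show that the balance point inherits the break in $F$.

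In this section we work in setting (B), so $z=x$ and $N=4SM$. The index
\[
\omega'=+^{4s+3}\,-^{s+1}
\]
has the same length as $\omega$. The channel $V^{\omega'}$ writes its input as a sum of $2S$ bits and repeats each of them $2M$ times. For every $x<1$, it is optimally decoded by adding up the majority decisions. Hence
\[
G(x,w):=\sigma^N\Pe(V^{\omega'})
\]
is a single polynomial of degree at most $N$, with nonnegative coefficients of sum at most $3^N$. Let $\mathcal I=[1/S,2^{-c}]$, with $c$ as in Lemma~\ref{lem:prod}.

\begin{lem}\label{lem:balance}
(a) For each $x$ in the window there is a $w^*(x)\in\mathcal I$ such that $F(x,w)-G(x,w)$ has the sign of $w-w^*(x)$ for all $w\in\mathcal I$.

(b) There is an absolute constant $\kappa>0$ with the following property. For every left point $x_0$, some function $w_0$, holomorphic and bounded by $1$ on the disc $|x-x_0|<\rho:=\kappa x_0/N^3$, satisfies
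\[
F_0(x,w_0(x))=G(x,w_0(x)),
\]
and takes values in $\mathcal I$ for real $x$.
\end{lem}

\begin{proof}
See the Appendix.
\end{proof}

\begin{thm}\label{thm:rate}
The fixed rate problem is NP-hard for BMS channels with three outputs.
\end{thm}

\begin{proof}
An algorithm for the fixed rate problem lets us compare $\omega$ and $\omega'$. Run it for every $K\le N$. If some answer contains $\omega$ but not $\omega'$, then $F\le G$. If none does, then $F\ge G$: otherwise the indices at least as good as $\omega$ would form the unique answer for some $K$, and it would omit $\omega'$. By Lemma~\ref{lem:balance}(a), bisection on $w$ therefore gives any polynomial number of digits of $w^*(x)$ in polynomial time.

Let $L=N^3$ and $h=\eta/(LT)$, and put
\[
x_l=1/T+(l-L+\tfrac12)h,\qquad l=0,\dots,L .
\]
Since $\eta/(2L)\ge4\delta$, the points $x_0,\dots,x_{L-1}$ are left points and $x_L$ is a right point. For a function $g$, write
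\[
\Delta g=\sum_{l=0}^L(-1)^{L-l}\binom Ll g(x_l).
\]
Take $w_0$ from Lemma~\ref{lem:balance}(b). All the $x_l$ lie within $Lh\le2\eta x_0\le\rho/2$ of $x_0$. The mean value theorem for finite differences and Cauchy's estimate give
\begin{equation}\label{eq:smooth}
|\Delta w_0|\le h^LL!\,(2/\rho)^L\le(4\eta N^3/\kappa)^L\le2^{-L}.
\end{equation}
At every $x_l$ where $F=F_0$, Lemma~\ref{lem:balance}(a) shows that $w^*(x_l)=w_0(x_l)$. This includes all $l<L$.

If the instance is not solvable, it includes $l=L$ too. Then $|\Delta w^*|\le2^{-N^3}$.

If the instance is solvable, consider $F_0-G$ as a function of $w$ at $x=x_L$. It vanishes at $w_0(x_L)$. By Lemma~\ref{lem:break}, it is at least $2^{-N^2}$ at $w^*(x_L)$. Its derivative on $[0,1]$ is at most $N3^N$ in absolute value. So these two points are at least $2^{-2N^2}$ apart, and \eqref{eq:smooth} gives
\[
|\Delta w^*|\ge2^{-2N^2}-2^{-N^3}.
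\]

Computing each $w^*(x_l)$ to within $2^{-2L}$ gives $\Delta w^*$ to within $2^{-L}$. This distinguishes the two cases.
\end{proof}

\section{Exponential Lower Bounds}
In both reductions above, $N$ is polynomial in the size of the instance. So under ETH there is an $\alpha>0$ such that the problems of Theorems~\ref{thm:bsc} and~\ref{thm:rate} cannot be solved in time $2^{N^\alpha}$ times a polynomial in the input length. With a larger output alphabet, the bound becomes exponential in $N$ itself.

Exhaustive enumeration evaluates a polarized channel with $(2|\mathcal Y|)^N$ terms, each computable in polynomial time. The last part of the next theorem shows that this exponent is optimal up to a constant factor.

\begin{thm}\label{thm:exp}
For general BMS channels, evaluation and the fixed performance problem are \#P-hard. Under ETH there is an $\alpha>0$ such that neither can be solved
\begin{itemize}
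\item in time $2^{\alpha N}$ times a polynomial in the input length, even if $|\mathcal Y|\le4N$; or
\item for any sufficiently large fixed $N$, in time $|\mathcal Y|^{\alpha N}$ times a polynomial in the largest bit length of an input number.
\end{itemize}
\end{thm}

\begin{proof}
Counting the solutions of a \textsc{1-in-3-Sat} formula is \#P-complete \cite{CH}. Under ETH, deciding formulas with $v$ variables and $O(v)$ clauses takes time $2^{\Omega(v)}$. This follows from the sparsification lemma \cite{IPZ} and the standard linear reduction from \textsc{3-Sat}.

We first pass to a sum problem, as in \cite{PW}. Split the variables into $N-1$ classes, possibly empty, of size at most $\lceil v/(N-1)\rceil$. To each class and each assignment of its variables we attach an integer in base $3N$. It has one digit per class, equal to $1$ for its own class and $0$ for the others. It also has one digit per clause, counting the literals that the assignment makes true.

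Let $a_1,\dots,a_m$ be these integers, and let $t$ have all digits equal to $1$. No carries occur in a sum of $N-1$ of them. So if the formula has $\mathcal N$ solutions, exactly $(N-1)!\,\mathcal N$ ordered $(N-1)$-tuples of indices give the sum $t$.

For $\tau\in\{t-1,t,t+1\}$, put
\[
C=N\max_ia_i,\quad d_0=(N-1)C+\tau,\quad d_i=C+a_i .
\]
Let $W$ choose $i\in\{0,\dots,m\}$ uniformly, reveal it, and act as a BSC with crossover probability $(1-\epsilon d_i)/2$. Then $|\mathcal Y|=2(m+1)$.

The all-plus channel is equivalent to $N$ uses of $W$ on the same bit. Let $X_1,\dots,X_N$ be independent and uniform on the list $\pm d_0,\dots,\pm d_m$. With $d=\max_id_i$ and $\epsilon Nd\le1$, we have
\begin{align*}
1-2\Pe(W^{+\cdots+})&=\tfrac12\mathbb E\Bigl|\prod_l(1+\epsilon X_l)-\prod_l(1-\epsilon X_l)\Bigr|\\
&=\epsilon\,\mathbb E\Bigl|\sum_lX_l\Bigr|+O\bigl((\epsilon Nd)^3\bigr).
\end{align*}
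For a small enough $\epsilon$ with polynomially many digits, polynomially many digits of $\Pe$ therefore determine the integer
\[
\Phi(\tau)=|\mathcal Y|^N\,\mathbb E\Bigl|\sum_lX_l\Bigr| .
\]
Either of the two problems supplies these digits.

Consider the contribution of one $N$-tuple to the second difference $\Phi(t+1)-2\Phi(t)+\Phi(t-1)$. If the net coefficient of $d_0$ in its sum is zero, the sum does not depend on $\tau$. Otherwise we may assume by symmetry that this coefficient is positive.

Suppose that the tuple consists of one $d_0$ and $N-1$ entries $-d_i$ with $i\ge1$. Its sum is $\tau-\sum a_i$, so it contributes $2$ if $\sum a_i=t$, and $0$ otherwise. For every other such tuple, the sum contains $C$ with a positive net coefficient. The sum is then positive and affine in $\tau$, and contributes $0$. Counting both signs and the $N$ positions of $d_0$, we get
\[
\Phi(t+1)-2\Phi(t)+\Phi(t-1)=4\,N!\,\mathcal N .
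\]

Choosing $v<N\le2v$ gives $|\mathcal Y|\le4N$. This proves \#P-hardness and the first time bound. For fixed $N$, we have $|\mathcal Y|=O(2^{v/(N-1)})$, and all numbers have $O(v)$ digits. Then $|\mathcal Y|^{\alpha N}=O(2^{2\alpha v})$, which proves the second.
\end{proof}

\appendix

\subsection{Proof of Lemma \ref{lem:balance}}
\begin{proof}
(a) Fix $x$ in the window. Put $\nu=\ln w$, and let $q=w/\sigma$ be the erasure probability. We work on the larger interval $1/(2S)\le w\le2^{1-c}$, on which $Sq^4\le1/4$.

On the erasure channel with parameter $q$, the two indices have erasure probabilities
\[
\beta(q)=\bigl(1-(1-q^4)^S\bigr)^M,\quad\beta'(q)=1-(1-q^{2M})^{2S}.
\]
(The prime is a label, not a derivative.) The channel $V$ is degraded with respect to this erasure channel, and its Bhattacharyya parameter is $Z=q(1+2\sqrt x/w)$. The standard Bhattacharyya bounds \cite{ari09,RU} give
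\[
\beta(q)\le2\Pe(V^\omega)\le\beta(Z),
\]
and likewise for $\omega'$.

The derivative of $\ln(1-(1-t)^S)$ with respect to $\ln t$ lies in $[1-St,1]$. Hence
\[
\frac{d\ln\beta}{d\ln q}\le4M,\qquad\frac{d\ln\beta'}{d\ln q}\le2M
\]
everywhere, and the first derivative is at least $3M$ on our interval. Put
\[
\psi(\nu)=\ln(F/G),\qquad\psi_1(\nu)=\ln(\beta/\beta').
\]
Using \eqref{eq:z} and $d\ln q/d\nu=1-q$, we obtain
\[
|\psi-\psi_1|\le2N\sqrt x/w\le N^{-4},\qquad d\psi_1/d\nu\ge M/2 .
\]

For fixed $x$, each of $F$, $G$, $\sigma^N\beta$ and $\sigma^N\beta'$ is a polynomial in $w$ of degree at most $N$ with nonnegative coefficients. For $F$ this holds because $\Lambda_y$ does not depend on $w$. The first and second $\nu$-derivatives of the logarithm of such a polynomial are the mean and the variance of a distribution on $[0,N]$. Thus $|d\psi/d\nu|\le N$, and the second derivative of $\psi-\psi_1$ is at most $N^2$ in absolute value.

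Taylor's formula with step $N^{-3}$ now shows that the derivative of $\psi-\psi_1$ is at most $3/N$ in absolute value on $\mathcal I$. Hence
\begin{equation}\label{eq:slope}
d\psi/d\nu\ge1\quad\text{for }w\in\mathcal I .
\end{equation}
At $w=1/S$ we have $\beta/\beta'\le(Sq^2)^M\le S^{-M}$. At $w=2^{-c}$ we have $Sq^2\ge2^{c-1}$, and so
\[
\beta/\beta'\ge\frac{(Sq^2/2)^M}{2S}\ge\frac{2^{(c-2)M}}{2S}.
\]
So $\psi\le-1$ at the left end of $\mathcal I$, and $\psi\ge1$ at the right end. Together with \eqref{eq:slope}, this proves (a). It also shows that $\ln w^*(x)$ is at distance at least $1/N$ from both ends of $\ln\mathcal I$.

(b) For complex $\xi,\nu$ with imaginary parts in $(-1/N,1/N)$, define
\[
\Psi(\xi,\nu)=\ln F_0(e^\xi,e^\nu)-\ln G(e^\xi,e^\nu).
\]
Every monomial of $F_0$ and of $G$ has its argument in $(-1,1)$. So the real part of each polynomial is at least $\cos1$ times the sum of the moduli of its monomials. It follows that $\Psi$ is holomorphic, and that for an absolute constant $C\ge1$,
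\[
|\partial_\xi\Psi|\le CN,\qquad|\partial_\nu^2\Psi|\le CN^2 .
\]

Let $\xi_0=\ln x_0$ and $\nu_0=\ln w^*(x_0)$. Since $F=F_0$ at $x_0$, we have $\Psi(\xi_0,\nu_0)=0$. By \eqref{eq:slope}, $\lambda:=\partial_\nu\Psi(\xi_0,\nu_0)\ge1$.

Put $\varrho=1/(4CN^2)$. If $|\nu-\nu_0|=\varrho$ and $|\xi-\xi_0|\le1/(8C^2N^3)$, then
\[
|\Psi(\xi,\nu)-\lambda(\nu-\nu_0)|\le CN|\xi-\xi_0|+CN^2\varrho^2\le\tfrac34\varrho .
\]
By Rouch\'e's theorem, $\Psi(\xi,\cdot)$ has exactly one zero $\nu(\xi)$ with $|\nu(\xi)-\nu_0|<\varrho$, and this zero is simple. It is therefore holomorphic in $\xi$. By uniqueness and conjugation, it is real for real $\xi$. Since $\varrho<1/N$, the function $w_0(x)=e^{\nu(\ln x)}$ has the required properties, with $\kappa=1/(16C^2)$.
\end{proof}

\end{document}
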